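# A short proof of the universal $R$-matrix formula for quantum affine $\mathfrak{gl}(1|1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Zhang proved that ordered monomials in the Drinfeld generators of $U_q(\widehat{\mathfrak{gl}}(1|1))$ are orthogonal for the RTT Hopf pairing, and deduced a product formula for the universal $R$-matrix. His proof rests on an explicit coproduct formula for the Cartan loop generators. We give a proof that does not need it. The pairing factorizes for reasons of degree, and its constants can be read off from one $2\times2$ representation. The coproduct formula is recovered afterwards as a telescoping sum.

## 1. Known results and what is new

Product formulas for the universal $R$-matrices of quantum affine algebras are due to Khoroshkin–Tolstoy [KT1] and Damiani [D]. A formula for the Yangian double of $\mathfrak{gl}(1|1)$ appears in [CWWX]. Lee [L] has adapted Damiani's method to type $\mathfrak{sl}(M|N)$ with $M\ne N$.

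The theorem considered here is due to Zhang [Z], and his is the only proof we know. It has three stages:

1. The coproduct of the Cartan loop generators $h_s$ is established by verifying a differential equation in the tensor square [Z, Prop. 2.1].
2. The pairings of the Drinfeld currents are found from functional equations [Z, Prop. 3.1].
3. Orthogonality is proved by an induction with three cases, using both earlier stages [Z, §4].

The $R$-matrix identities are then quoted from the theory of the quantum double.

What is new here is the proof. Section 3 replaces all three stages. It never computes $\Delta(h_s)$. One factorization identity replaces the three cases, and it also reduces the pairings of generators to the Gauss decomposition of $2\times2$ matrices. Section 4 proves the $R$-matrix identities without the quantum double, and obtains $\Delta(h_s)$ in a few lines along the way.

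We use three known ideas, and prove what we need of each. The first is to factorize a Hopf pairing along coideal subalgebras (see [EKP, §2.1] and its references). The second is to order generators by slope [KT1, D, N]. The third, used only in Section 4, is to conjugate the coproduct by a factor of the $R$-matrix [KT2; Z, §5].

## 2. Setting and statement

Let $q\in\mathbb C^\times$ not be a root of unity. Put $\nu=q-q^{-1}$ and $[s]=(q^s-q^{-s})/\nu$. Brackets and tensor products follow the super sign rule.

Let $U=U_q(\widehat{\mathfrak{gl}}(1|1))$ be the RTT Hopf superalgebra of [Z1, §3.1]. It is generated by the coefficients of series $L^\pm_{ij}(z)\in U[[z^{\pm1}]]$, $i,j\in\{1,2\}$, called $s_{ij}(z)$ and $t_{ij}(z)$ there. Its coproduct is
$$\Delta L^\pm_{ij}=\sum_l(-1)^{(i-l)(l-j)}L^\pm_{il}\otimes L^\pm_{lj}.\tag{1}$$
The Hopf algebra $U$ is bigraded: the coefficient of $z^n$ in $L_{ij}^\pm$ has *weight* $j-i$ and *degree* $n$. Parity is weight modulo 2.

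The constant term of $L^\pm_{ii}$ is a group-like element $k_i^{\pm1}$, and $k_iuk_i^{-1}=q^{\operatorname{wt}u}u$. Let $G$ be the group generated by $k_1,k_2$, and let $\kappa=k_1^{-1}k_2$, which is central. Let $A$ and $B$ be the Hopf subalgebras generated by $G$ and the coefficients of $L^+$ and $L^-$, respectively.

The Drinfeld generators are defined by the Gauss decomposition. For either sign,
$$L=\begin{pmatrix}K&KE\\ FK&K\phi-FKE\end{pmatrix},\tag{2}$$
where
$$E^+=\sum_{n\ge0}E_nz^n,\quad E^-=-\sum_{n<0}E_nz^n,\quad F^+=-\sum_{n>0}F_nz^n,\quad F^-=\sum_{n\le0}F_nz^n,$$
$$K^\pm=k_1^{\pm1}\bar K^\pm,\qquad \bar K^\pm=\exp\Big(\pm\nu\sum_{s>0}h_{\pm s}z^{\pm s}\Big),$$
$$\phi^\pm=\sum_n\phi^\pm_nz^n=\kappa^{\pm1}\bar\phi^\pm,\qquad \bar\phi^\pm=\exp\Big(\pm\nu\sum_{s>0}C_{\pm s}z^{\pm s}\Big).$$

We quote two earlier results. Both are also taken as known in [Z].

**Drinfeld relations** ([CWWZ, ZY]; see [Z1, §3.1] for these conventions). The $C_s$ are central, $[h_s,h_t]=[E_m,E_n]=[F_m,F_n]=0$, and
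$$[h_s,E_n]=\frac{q^s[s]}sE_{n+s},\quad [h_s,F_n]=-\frac{q^s[s]}sF_{n+s},\quad [E_m,F_n]=\nu(\phi^+_{m+n}-\phi^-_{m+n}).\tag{3}$$

**Existence of the pairing** [Z1, §3.1]. There is an even bilinear form on $A\times B$ with $\langle a,1\rangle=\varepsilon(a)$, $\langle1,b\rangle=\varepsilon(b)$ and
$$\langle a,bb'\rangle=(-1)^{|b||b'|}\langle a_{(1)},b\rangle\langle a_{(2)},b'\rangle,\qquad \langle aa',b\rangle=\langle a',b_{(1)}\rangle\langle a,b_{(2)}\rangle.\tag{4}$$
Its values on generators are the entries of the normalized Perk–Schultz matrix. Explicitly, let $\rho(b)$ be the matrix $(\langle L^+_{ij}(w),b\rangle)_{i,j}$, and let $e_{ij}$ be the matrix units. Then
$$\begin{aligned}\rho(L^-_{11}(z))&=\operatorname{diag}(1,\beta),&\rho(L^-_{12}(z))&=-x\gamma e_{21},\\ \rho(L^-_{21}(z))&=\gamma e_{12},&\rho(L^-_{22}(z))&=\operatorname{diag}(\beta,\omega),\end{aligned}\tag{5}$$
where, as power series in $x=w/z$,
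$$\beta=\frac{1-x}{q-q^{-1}x},\qquad\gamma=\frac{\nu}{q-q^{-1}x},\qquad\omega=\frac{q^{-1}-qx}{q-q^{-1}x}.$$

By (4) and (5), homogeneous elements pair to zero unless their bidegrees are opposite. Setting $x=0$ gives $\langle k_i,k_j\rangle=q^{i+j-2}$.

**Monomials.** Define *letters* $y\in A$, their partners $y^*\in B$ and constants $c(y)$ as follows, for $s>0$ and $n\ge0$:
$$\begin{array}{c|cccc}y&\kappa^{-1}F_s&h_s&C_s&E_n\\ \hline y^*&\kappa E_{-s}&C_{-s}&h_{-s}&F_{-n}\\ c(y)&-\nu&q^s[s]/(s\nu)&q^{-s}[s]/(s\nu)&\nu\end{array}$$
Order the four families as displayed, the first three by increasing $s$ and the last by decreasing $n$. Let $f$ be a finitely supported function from letters to $\mathbb Z_{\ge0}$, with $f\le1$ on odd letters. Let $m=m(f)$ be the number of odd letters in its support. Put
$$a_f=\prod_y^{\to}y^{f(y)},\qquad b_f=\prod_y^{\to}(y^*)^{f(y)},\qquad N_f=(-1)^{m(m-1)/2}\prod_yf(y)!\,c(y)^{f(y)}.$$
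In [Z] each odd family has the reverse order. This changes $a_f$ and $b_f$ by the same sign, and so does not affect the theorem.

**Completions.** We complete tensor powers of $U$ in the direction where the degree of the first leg minus that of the last leg tends to $+\infty$. As in [Z], write $q=e^\hbar$ and $k_i=q^{\delta_i}$, with $\hbar$ formal and $\delta_i$ primitive, and set
$$\mathcal K=q^{\delta_1\otimes\delta_2+\delta_2\otimes\delta_1-2\delta_1\otimes\delta_1}.$$
Since $[\delta_i,u]=(\operatorname{wt}u)u$, we have
$$\begin{gathered}\mathcal K(u\otimes v)\mathcal K^{-1}=u\kappa^{\operatorname{wt}v}\otimes v\kappa^{\operatorname{wt}u},\\ (\mathrm{id}\otimes\Delta)\mathcal K=\mathcal K_{13}\mathcal K_{12},\qquad(\Delta\otimes\mathrm{id})\mathcal K=\mathcal K_{13}\mathcal K_{23}.\end{gathered}\tag{6}$$
For numerical $q$, one instead adjoins commuting invertible symbols $\mathcal K_{ij}$ obeying (6). The proof covers both readings.

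**Theorem** (Zhang).

**(a)** *For $k,k'\in G$,*
$$\langle ka_f,k'b_g\rangle=\langle k,k'\rangle\,\delta_{fg}N_f.$$
*The elements $ka_f$ and $kb_f$ form bases of $A$ and $B$, and the pairing is non-degenerate.*

**(b)** *The Casimir element of the pairing is $\mathcal R=\mathcal K\mathcal R_-\mathcal R_0\mathcal R_+$, where*
$$\mathcal R_-=\prod_{s>0}\Big(1+\frac{\kappa^{-1}F_s\otimes\kappa E_{-s}}\nu\Big),\qquad\mathcal R_+=\prod_{n\ge0}\Big(1-\frac{E_n\otimes F_{-n}}\nu\Big),$$
$$\mathcal R_0=\exp\Big(\nu\sum_{s>0}\frac s{[s]}\big(q^{-s}h_s\otimes C_{-s}+q^sC_s\otimes h_{-s}\big)\Big).$$

**(c)** *The invertible element $\mathcal R$ satisfies $\mathcal R\Delta(u)=\Delta^{\rm cop}(u)\mathcal R$ for all $u\in U$, and*
$$(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12},\qquad(\Delta\otimes\mathrm{id})\mathcal R=\mathcal R_{13}\mathcal R_{23}.$$

## 3. Proof of (a) and (b)

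### Step 1. Coproducts of the Gauss factors

For either sign,
$$\begin{aligned}\Delta K&=K\otimes K-KE\otimes FK,&\Delta E&=1\otimes E+E\otimes\phi,\\ \Delta\phi&=\phi\otimes\phi,&\Delta F&=F\otimes1+\phi\otimes F.\end{aligned}\tag{7}$$
These formulas are known, and here is a direct check. The formula for $K$ is (1). Since $E^2=F^2=0$,
$$\begin{aligned}\Delta K\cdot(1\otimes E+E\otimes\phi)&=K\otimes KE+KE\otimes(K\phi-FKE)=\Delta(KE),\\ (F\otimes1+\phi\otimes F)\cdot\Delta K&=FK\otimes K+(K\phi-FKE)\otimes FK=\Delta(FK).\end{aligned}$$
Cancelling $\Delta K$ gives $\Delta E$ and $\Delta F$. Coassociativity applied to $E$ now reads $E\otimes(\Delta\phi-\phi\otimes\phi)=0$. As $E\neq0$ by (5), this gives $\Delta\phi$.

### Step 2. The pairing factorizes

Arrange the generators in columns:
$$\begin{array}{c||c|c|c|c|c|c|c|c}A&G&\kappa^{-1}F_1&\kappa^{-1}F_2&\cdots&\text{all }h_s,\ C_s&\cdots&E_1&E_0\\ \hline B&G&\kappa E_{-1}&\kappa E_{-2}&\cdots&\text{all }C_{-s},\ h_{-s}&\cdots&F_{-1}&F_0\end{array}$$
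Make a vertical cut anywhere to the right of $G$, without splitting a column. Let $A_\ell,B_\ell$ be the subalgebras generated on its left, and $A_r,B_r$ those generated on its right.

*Opposite sides pair trivially:*
$$\langle a,b\rangle=\varepsilon(a)\varepsilon(b)\quad\text{on }A_\ell\times B_r\text{ and on }A_r\times B_\ell.\tag{8}$$
Indeed, after $G$, the bidegrees in the first row are
$$(-1,1),\ (-1,2),\ \dots,\ (0,s),\ \dots,\ (1,1),\ (1,0),$$
and those in the second row are their negatives. The displayed vectors lie in a sector of angle $3\pi/4$ and turn strictly clockwise from column to column. So a sum of vectors from the left of the cut equals a sum from the right only if both sums are empty. Hence words from opposite sides pair to zero unless one lies in $G$ and the other is $1$. This proves (8).

*Each side is a coideal:*
$$\Delta A_\ell\subset A\otimes A_\ell,\quad\Delta A_r\subset A_r\otimes A,\quad\Delta B_\ell\subset B_\ell\otimes B,\quad\Delta B_r\subset B\otimes B_r.\tag{9}$$
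It suffices to check this on generators. In the middle column we may use the coefficients of $\bar K^\pm$ and $\bar\phi^\pm$ as generators, which is why $\Delta(h_s)$ is not needed. The elements of $G$ and the series $\bar\phi^\pm$ are group-like, and (7) gives
$$\begin{aligned}\Delta(\kappa^{-1}F^+)&=\kappa^{-1}F^+\otimes\kappa^{-1}+\bar\phi^+\otimes\kappa^{-1}F^+,&\Delta E^+&=1\otimes E^++E^+\otimes\phi^+,\\ \Delta(\kappa E^-)&=\kappa\otimes\kappa E^-+\kappa E^-\otimes\bar\phi^-,&\Delta F^-&=F^-\otimes1+\phi^-\otimes F^-,\end{aligned}$$
$$\Delta\bar K^\pm=\bar K^\pm\otimes\bar K^\pm-q^{\pm1}\bar K^\pm E^\pm\otimes F^\pm\bar K^\pm.\tag{10}$$
The coefficient of $z^{\pm n}$ involves only modes with index at most $n$ in absolute value. So in row $A$, first legs use only the generator's own column and those to its right, while second legs use only its own column and those to its left. In row $B$ the directions are reversed. This proves (9).

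Now take homogeneous $a\in A_\ell$, $a'\in A_r$, $b\in B_\ell$ and $b'\in B_r$. By (4),
$$\langle aa',bb'\rangle=\sum(-1)^{|b||b'|+|a_{(2)}||a'_{(1)}|}\langle a'_{(1)},b_{(1)}\rangle\langle a_{(1)},b_{(2)}\rangle\langle a'_{(2)},b'_{(1)}\rangle\langle a_{(2)},b'_{(2)}\rangle.$$
By (8) and (9), the first and last pairings are products of counits. Therefore
$$\boxed{\langle aa',bb'\rangle=(-1)^{|b||b'|}\langle a,b\rangle\langle a',b'\rangle.}\tag{11}$$

Cut after each occupied column. It follows that **$\langle ka_f,k'b_g\rangle$ is the product of the pairings within the individual columns**, times $(-1)^{m(m-1)/2}$ with $m=m(g)$. The first column contributes $\langle k,k'\rangle$. The column of an odd letter $y$ contributes $0$ if $f(y)\ne g(y)$, and $\langle y,y^*\rangle^{f(y)}$ otherwise.

### Step 3. The middle column

Let $P\subset A$ and $P'\subset B$ be the commutative algebras generated by the middle column. On them, let $\Delta_0$ be the component of $\Delta$ in which both legs have weight zero. Only $\Delta_0$ contributes to (4) on $P\times P'$.

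The last term of (10) has first leg of positive weight. Hence $\Delta_0$ is multiplicative and makes $\bar K^\pm$ and $\bar\phi^\pm$ group-like. Taking logarithms shows that all $h_{\pm s}$ and $C_{\pm s}$ are primitive for $\Delta_0$.

So for an even letter $y$ and $p_1,p_2\in P$,
$$\langle p_1p_2,y^*\rangle=\langle p_1,y^*\rangle\varepsilon(p_2)+\varepsilon(p_1)\langle p_2,y^*\rangle.$$
Consequently $\partial_y=(\mathrm{id}\otimes\langle\,\cdot\,,y^*\rangle)\Delta_0$ is a derivation of $P$. For even letters $y'$, and for $p\in P$ and $p'\in P'$, it satisfies
$$\partial_yy'=\langle y',y^*\rangle,\qquad\langle p,p'y^*\rangle=\langle\partial_yp,p'\rangle.\tag{12}$$

### Step 4. The constants

The signs in (1) and (4) cancel, so $\rho(bb')=\rho(b)\rho(b')$. Apply $\rho$ to the Gauss decomposition of $L^-$. From (5) and the identity $\beta^2-x\gamma^2=\omega$ we get
$$\rho(K^-)=\operatorname{diag}(1,\beta),\quad\rho(E^-)=\frac{-\nu x}{1-x}e_{21},\quad\rho(F^-)=\frac\nu{1-x}e_{12},\quad\rho(\phi^-)=\frac{q^{-1}-qx}{1-x}I.$$
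In particular $\rho(\kappa)=qI$. Expand in $x$, after taking logarithms of the two diagonal matrices:
$$\begin{aligned}\rho(\kappa E_{-s})&=q\nu w^se_{21},&\rho(F_{-n})&=\nu w^ne_{12},\\ \rho(C_{-s})&=\frac{q^s[s]}sw^sI,&\rho(h_{-s})&=\frac{q^{-s}[s]}sw^se_{22}.\end{aligned}$$

On the other hand, Steps 2 and 3 show that $\langle ka_f,y^*\rangle$ is independent of $k$, and vanishes unless $a_f$ is a single letter. The entries of $L^+$ in (2) are already ordered, once $k_1$ is moved to the left by $F^+k_1=qk_1F^+$. So only their linear terms pair with $y^*$:
$$\rho(y^*)=\left\langle\begin{pmatrix}\nu\sum_{s>0}h_sw^s&\sum_{n\ge0}E_nw^n\\ -q\sum_{s>0}\kappa^{-1}F_sw^s&\nu\sum_{s>0}(h_s+C_s)w^s\end{pmatrix},\ y^*\right\rangle.$$
Comparing entries gives $\langle y',y^*\rangle=\delta_{yy'}c(y)$ for all letters $y,y'$.

### Conclusion

By (12), multiplication by $y^*$ in $P'$ is adjoint to $c(y)\,\partial/\partial y$. The middle column therefore contributes the product of $\delta_{f(y),g(y)}f(y)!\,c(y)^{f(y)}$ over the even letters. With Step 2, this is the formula in (a).

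By (3), the bracket of two letters is a multiple of a letter or a central element of $P$. So the $a_f$ span a subalgebra $A'$, and the $ka_f$ span $A$. Likewise the $b_f$ span a subalgebra $B'$, and the $kb_f$ span $B$.

The symmetric matrix $(i+j-2)_{i,j=1,2}$ is invertible and $q$ is not a root of unity. Hence the characters $\langle k,\cdot\,\rangle=\langle\,\cdot\,,k\rangle$ of $G$ are distinct, and so linearly independent. The orthogonality formula now gives linear independence of both spanning sets, and non-degeneracy. This proves (a).

The Casimir element is $\sum(-1)^{|a|}a\otimes a^\vee$, summed over dual bases. By (a), it is the Casimir element of the first column times
$$\Theta=\sum_f(-1)^{m(f)}\frac{a_f\otimes b_f}{N_f}=\prod_y^\to\exp\Big((-1)^{|y|}\frac{y\otimes y^*}{c(y)}\Big)=\mathcal R_-\mathcal R_0\mathcal R_+.$$
Here the sign in $N_f$ is the one produced by multiplying out the tensors $y\otimes y^*$.

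In the $\hbar$-adic setting, add the $\delta_i$ to the first column. They are primitive of bidegree zero, so Step 2 is unchanged. Since $\langle\delta_i,\delta_j\rangle=(i+j-2)/\hbar$, their duals are $\delta_1^\vee=\hbar(\delta_2-2\delta_1)$ and $\delta_2^\vee=\hbar\delta_1$. The argument of Step 3 shows that the Casimir element of this column is $\exp\sum_i\delta_i\otimes\delta_i^\vee=\mathcal K$. This proves (b). ∎

## 4. Proof of (c)

In [Z], part (c) is quoted from the theory of the quantum double, and the same deduction is available at this point. We give a direct proof instead.

### The two coproduct identities

Put $b^f=b_f/N_f$. Use (6) to move the factors $\mathcal K_{ij}$ to the left, and cancel them together with the common parity signs. The identities become
$$\sum_fa_f\otimes\Delta b^f=\sum_{f,g}a_fa_g\otimes\kappa^{-\operatorname{wt}a_f}b^g\otimes b^f,$$
$$\sum_f\Delta a_f\otimes b^f=\sum_{f,g}(-1)^{m(f)m(g)}a_f\otimes\kappa^{-\operatorname{wt}b^f}a_g\otimes b^fb^g.$$
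The sums are finite in each multidegree, so by (a) we may test them with the pairing. Note that $uk'=\langle k',\kappa\rangle^{-\operatorname{wt}u}k'u$ for $k'\in G$.

In the first identity, pair legs 2 and 3 with $k'a'$ and $ka$, where $a,a'\in A'$ are homogeneous. By (4) and (a), both sides give $\langle k',\kappa\rangle^{-\operatorname{wt}a}aa'$.

In the second, pair legs 1 and 2 with $kb$ and $k'b'$, where $b,b'\in B'$ are homogeneous. Both sides give $(-1)^{|b||b'|}\langle k',\kappa\rangle^{-\operatorname{wt}b}bb'$.

### A telescoping sum

By (6), $\mathcal R=e^{r_-}Ye^{r_+}$, where
$$r_-=\frac1\nu\sum_{n>0}F_n\otimes E_{-n},\qquad Y=\mathcal K\mathcal R_0,\qquad r_+=-\frac1\nu\sum_{n\ge0}E_n\otimes F_{-n}.$$
The tensors $E_i\otimes F_j$ commute with each other, as do the $F_i\otimes E_j$. Put
$$D_m=\sum_{n\ge0}(E_n\otimes F_{m-n}-E_{n+m}\otimes F_{-n})=\begin{cases}\sum_{0\le i<m}E_i\otimes F_{m-i},&m>0,\\ -\sum_{m\le i<0}E_i\otimes F_{m-i},&m<0.\end{cases}$$

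Let $K=K^\pm(z)$. Exponentiating (3), with $\exp\sum_{s>0}(1-q^{\pm2s})t^s/s=(1-q^{\pm2}t)/(1-t)$, gives
$$K^{-1}E_nK=q^{\mp1}E_n\mp\nu\sum_{m>0}z^{\pm m}E_{n\pm m}.$$
The same formula, with $F$ in place of $E$ on the right, holds for $KF_nK^{-1}$. Hence
$$(1\otimes K)r_+(1\otimes K^{-1})-(K^{-1}\otimes1)r_+(K\otimes1)=\pm\sum_{m>0}z^{\pm m}D_{\pm m}=-E^\pm\otimes F^\pm.$$
The right side has square zero, so
$$e^{-r_+}(K\otimes K)e^{r_+}=(K\otimes1)(1-E^\pm\otimes F^\pm)(1\otimes K)=\Delta K.$$
Divide by the constant term, which commutes with $r_+$, and take logarithms. With $H_s=h_s\otimes1+1\otimes h_s$, we obtain for all $s\neq0$
$$\Delta h_s=e^{-r_+}H_se^{r_+}=H_s+[H_s,r_+]=H_s+\frac{q^s[s]}{s\nu}D_s.\tag{13}$$
Together with (7), this recovers all of [Z, Prop. 2.1].

### The intertwining identity

By (3), $U$ is generated by $G$, the $C_s$, the $h_s$, $E_0$ and $F_0$. The identity holds for $G$ because $\mathcal R$ has total weight zero. It holds for $C_s$ because $C_s$ is central and primitive.

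The bracket $[r_-,H_s]$ telescopes to the signed flip of $[H_s,r_+]$, so $\Delta^{\rm cop}h_s=e^{r_-}H_se^{-r_-}$. Since $Y$ commutes with $H_s$, (13) gives the identity for $h_s$.

It remains to treat $E_0$ and $F_0$. Let $\tau$ raise the index of a mode by one. By (3), $\operatorname{ad}\log\mathcal R_0$ acts on $E_n\otimes1$ as $\nu\sum_{s>0}\tau^s\otimes C_{-s}$, and on $1\otimes E_n$ as $\nu\sum_{s>0}C_s\otimes\tau^{-s}$. For $F_n$ the signs are opposite. Exponentiating and using (6) gives, with all sums over $n\ge0$,
$$\begin{aligned}Y^{-1}(E_0\otimes1)Y&=\sum E_n\otimes\phi^-_{-n},&Y(1\otimes E_0)Y^{-1}&=\sum\phi^+_n\otimes E_{-n},\\ Y(F_0\otimes1)Y^{-1}&=\sum F_n\otimes\phi^-_{-n},&Y^{-1}(1\otimes F_0)Y&=\sum\phi^+_n\otimes F_{-n}.\end{aligned}$$

Now conjugate successively by $e^{r_+}$, $Y$ and $e^{r_-}$. The first and last steps each add a single commutator, computed from the last relation in (3), since the double commutators vanish:
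$$\begin{aligned}\Delta E_0=1\otimes E_0+E_0\otimes\kappa&\longmapsto1\otimes E_0+\sum E_n\otimes\phi^-_{-n}\\ &\longmapsto\sum\phi^+_n\otimes E_{-n}+E_0\otimes1\longmapsto\kappa\otimes E_0+E_0\otimes1,\\[4pt] \Delta F_0=F_0\otimes1+\kappa^{-1}\otimes F_0&\longmapsto F_0\otimes1+\sum\phi^+_n\otimes F_{-n}\\ &\longmapsto\sum F_n\otimes\phi^-_{-n}+1\otimes F_0\longmapsto F_0\otimes\kappa^{-1}+1\otimes F_0.\end{aligned}$$
The results are $\Delta^{\rm cop}E_0$ and $\Delta^{\rm cop}F_0$. This proves (c). ∎
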